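\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sL}{\mathcal L}
\newcommand{\sW}{\mathcal W}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Pic}{\operatorname{Pic}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{regprin}[theorem]{Regeneration principle}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Regenerations of Lagrangian subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
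\subjclass[2020]{14J42 (primary), 14H45, 14D20.}
\keywords{Lagrangian subvarieties, rational curves, irreducible holomorphic symplectic manifolds.}

\begin{document}

\begin{abstract}
Mongardi and Pacienza used regeneration to produce uniruled divisors on irreducible holomorphic symplectic manifolds, and left open the case of higher codimension. We prove a regeneration principle in the largest possible codimension, for Lagrangian subvarieties swept out by rational curves through a quotient singularity. We deduce that a manifold of $K3^{[6]}$ or $K3^{[3]}$ type with a polarization of divisibility two contains a Lagrangian subvariety, for one half of the possible degrees.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective irreducible holomorphic symplectic (IHS) manifold of dimension $2n$. In connection with the structure of its $0$-cycles, Voisin \cite{Vo16} conjectured that for each $i\leq n$ there is a subvariety of codimension $i$ in $X$ which is fibred in $i$-dimensional constant cycle subvarieties. Such subvarieties are algebraically coisotropic. For $i=1$ uniruled divisors are examples, and on manifolds of $K3^{[n]}$ or generalized Kummer type these always exist. This was proved by Mongardi and Pacienza \cite{MP23}, who combined \cite{CMP19} and its Kummer analogue with the regeneration technique of Chen, Gounelas and Liedtke \cite{CGL}. They expressed the hope that regeneration could also reach higher codimension.

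At the other end, for $i=n$, the conjecture predicts that $X$ contains a \emph{Lagrangian subvariety}, that is, an $n$-dimensional subvariety on whose smooth locus the symplectic form vanishes. So does O'Grady's conjecture that $X$ is covered by Lagrangian subvarieties. In dimension four it suffices to take a ruled surface in a uniruled divisor. In higher dimension the classical examples come from curves on a surface or from Lagrangian fibrations \cite{Vo16,Lin20}, and need Picard rank at least two. On a very general polarized manifold of $K3^{[n]}$ type, the constructions we know of use an antisymplectic involution, or a cubic or Gushel--Mukai fourfold \cite{FMOS,GLZ,FGLZ}. They reach finitely many polarizations in each dimension.

Here we obtain Lagrangian subvarieties for full arithmetic progressions of degrees, in dimensions $12$ and $6$. A family of rational curves sweeping out a Lagrangian subvariety may sweep out a divisor after deformation. We prevent this by making the curves pass through a singular point which they cannot leave. This takes place on an auxiliary singular symplectic variety, from which we then return to smooth manifolds.

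We refer to \cite{BL22} for primitive symplectic varieties. Their locally trivial deformation spaces $\Def^{\rm lt}$ are smooth of dimension $b_2-2$ and satisfy the local Torelli theorem. We write $q$ for the Beauville--Bogomolov--Fujiki form and $\sigma_t$ for the symplectic class of the fibre over $t$. The Hodge locus of a curve class $\beta$ is $\beta^\perp=\{t:\sigma_t\cdot\beta=0\}$.

\begin{definition}
Let $W$ be a projective primitive symplectic variety of dimension $2d\geq4$, and let $o\in W$ be a point with germ $(\C^{2d}/\pm1,0)$. Let $\widehat W$ be the blow-up of $W$ at $o$, with exceptional divisor $F$. An \emph{anchored curve} is a stable map $\varphi$ of genus zero to the smooth locus of $\widehat W$ which has degree one on $F$.
\end{definition}

\begin{hypothesis}\label{hyp}
The anchored curve $\varphi$ has a smooth point $x$, with image $z\notin F$, such that evaluation is a finite map from the germ of deformations of $(\varphi,x)$ in $\widehat W$ onto a $d$-dimensional germ $(\Sigma,z)\subset W$.
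\end{hypothesis}

\begin{regprin}\label{regprin}
Let $\varphi$ be an anchored curve of class $\beta\in H_2(W,\Q)$ satisfying Hypothesis \ref{hyp}, and let $\sW\to\Def^{\rm lt}(W)$ be the universal deformation. There is an analytic germ $(\sL,z)\subset\sW$, lying over $\beta^\perp$ and with central fibre $\Sigma$, whose components have dimension at least $d-1+\dim\Def^{\rm lt}(W)$. Whenever $W_t$ is projective, the fibre $L_t$ is contained in a closed algebraic subset $A_t\subset W_t$ such that $\sigma_t$ pulls back to zero on every smooth projective variety mapping to $A_t$.
\end{regprin}

We apply this to a terminalization $W$ of the quotient, by a Prym involution, of the Beauville--Mukai system of genus ten curves on a double plane. Terminalizations of such quotients were studied by Carini \cite{Car26}, who obtained in this way a variety of dimension $20$ with $b_2=24$. Prym involutions of Beauville--Mukai systems go back to \cite{MT07,ASF15}. The passage to smooth manifolds is the following statement, made precise in Proposition \ref{prop:leaf}.

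\begin{theorem}\label{thm:leaf}
Let $n=6$ or $n=3$. For a suitable double plane, $W$ has a birational contraction $W\to Y$ with the following property. There is a manifold $X$ of $K3^{[n]}$ type such that every small deformation of $X$ is bimeromorphic to a component of the singular locus of a small deformation of $Y$.
\end{theorem}

The model for this is the appearance of an eightfold of $K3^{[4]}$ type as the base of a ruled divisor in O'Grady's tenfold, see \cite{Sac23}. Our main result follows from these two statements. Recall that the divisibility of a class $H$ is the positive generator of $q(H,H^2(X,\Z))$.

\begin{theorem}\label{thm:main}
Let $X$ be an IHS manifold with a primitive ample class $H$ of divisibility two. Assume that
\begin{enumerate}
\item $X$ is of $K3^{[6]}$ type and $q(H)\equiv14\pmod{16}$, or
\item $X$ is of $K3^{[3]}$ type and $q(H)\equiv4\pmod{16}$.
\end{enumerate}
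Then $X$ contains a Lagrangian subvariety.
\end{theorem}

Divisibility two forces $q(H)\equiv6\pmod 8$ in the first case and $q(H)\equiv4\pmod 8$ in the second. The theorem therefore covers every member of one half of these locally complete families. The first degree in (2) is that of double EPW cubes, for which Lagrangian coverings are known \cite{FGLZ}.

Theorem \ref{thm:main} falls short of Voisin's conjecture, even for these manifolds. We do not prove that the subvarieties are constant cycle in $X$, and we do not treat the intermediate codimensions.

\section{Regenerations}

\begin{proof}[Proof of the Regeneration principle \ref{regprin}]
By local triviality $o$ extends to a section $t\mapsto o_t$ of $\sW$, which we blow up. Near the image of $\varphi$ the resulting family is smooth, and $K_{\widehat W}=(d-1)F$. We use the standard estimate for deformations of maps from nodal curves, cf.\ \cite[II.1.2, II.1.7]{Kol96}. Each component through $(\varphi,x)$ of the relative space of one-pointed stable maps has dimension at least
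\[
-(d-1)+(2d-3)+1+\dim\Def^{\rm lt}(W)=d-1+\dim\Def^{\rm lt}(W).
\]
By Hypothesis \ref{hyp}, $(\varphi,x)$ is isolated in its fibre under evaluation. Evaluation is thus a finite map of germs, and we let $\sL$ be its image. It has the stated dimension and central fibre, and it lies over $\beta^\perp$.

Suppose that $W_t$ is projective. Let $A_t\subset W_t$ be the locus swept out by all genus zero stable maps to $\widehat W_t$ in the class of $\varphi$. It is closed and algebraic. These curves have degree one on the exceptional divisor, so their images all contain $o_t$.

The class $\sigma_t$ pulls back to a holomorphic $2$-form on any smooth projective variety mapping to $W_t$. Let $V$ be such a variety mapping to $A_t$. After a generically finite base change, this map is joined to the constant map $o_t$ by a chain of generic $\PP^1$-bundles over $V$, glued along rational sections. A holomorphic $2$-form on a smooth projective model of such a bundle comes from $V$, so it has the same restriction to any two sections. Hence $\sigma_t$ pulls back to zero on $V$.
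\end{proof}

We now construct the variety to which the principle will be applied. From here on $j\in\{1,2\}$ and $n=6/j$. Take very general ternary forms $a,b,c$ of degrees $j$, $6-j$, $3$, and consider the double plane
\[
S:\ \zeta^2=c^2+ab .
\]
Let $h$ be its polarization of degree two and $\tau$ its covering involution. These $K3$ surfaces have $18$ moduli, and $S$ has Picard rank two. It contains the smooth curves
\[
s_1=\{a=0,\ \zeta=c\},\qquad s_2=\tau(s_1),\qquad B=\{b=0,\ \zeta=c\}.
\]
The $s_i$ are rational, with $s_1+s_2=jh$, $h\cdot s_i=j$ and $s_1\cdot s_2=3j$. The curve $B\in|3h-s_1|$ has genus $n$ and meets $s_1$ transversally in $11-n$ points.

The fixed locus of $\tau$ in $|3h|\cong\PP^{10}$ consists of the point $C_0=\{\zeta=0\}$ and the hyperplane of preimages of plane cubics. We shall use the pencil
\[
C_\mu=\{\zeta=\mu c\},\qquad \mu\in\PP^1 .
\]
Here $C_0$ and $C_\infty$ are smooth, $C_1=s_1+B$ and $C_{-1}=\tau(C_1)$.

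\begin{lemma}\label{lem:pencil}
For $\mu\neq\pm1$ the curve $C_\mu$ is integral. For some $\mu_0\neq0,\pm1,\infty$ its only singularity is a node, and the pencil meets the discriminant of $|3h|$ transversally there.
\end{lemma}

\begin{proof}
For finite $\mu$ the curve $C_\mu$ is isomorphic to the plane sextic $ab=(\mu^2-1)c^2$. For $\mu\ne\pm1$ this sextic is smooth along $ac=0$. Fix $a,c$, and consider the sextics $ab'=c^2$ as $b'$ varies. Forms of degree at least four separate $2$-jets and pairs of $1$-jets. So the forms $b'$ giving a singular point off $ac=0$ make up a hypersurface, and those giving two such points, or one which is not a node, have codimension at least two. By Bertini's theorem this hypersurface is not a cone. Therefore the line through the origin and a general $b$ meets it away from the origin, and does so only at one-nodal sextics. These are integral. The node is not a base point of the pencil, which gives transversality.
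\end{proof}

Put $v_0=(0,h,-2/j)$ and $v=3v_0=(0,3h,-n)$. Let $M$ be the moduli space of semistable sheaves with Mukai vector $v$ for the generic polarization $h_\epsilon=h+\epsilon(s_2-s_1)$, where $0<\epsilon\ll1$. By \cite{KLS06,PR23,PR24}, $M$ is a locally factorial, terminal, primitive symplectic variety of dimension $20$, and the Mukai map $\lambda\colon v^\perp\to H^2(M,\Z)$ is a Hodge isometry. We fix its sign as follows. If $\mathcal E$ is a family over a smooth complete curve $T$, then
\begin{equation}\label{eq:degree}
\lambda(y)\cdot T=(y,u(T)),\qquad u(T)=v(R\mathrm{pr}_{S*}\mathcal E).
\end{equation}
The support map $\pi\colon M\to|3h|$ has Lagrangian fibres \cite[Theorem 3]{Sch20}. Its fibre over a smooth curve $C$ is $\Pic^{3j}(C)$. The class $\ell=\lambda(0,0,-1)$ is $\pi^*\sO(1)$. The class $\Theta=\lambda(1,-h/j,0)$ induces the principal polarization on the smooth fibres, and $q(\Theta,\ell)=1$.

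For a pure one-dimensional sheaf $G$ set
\[
\iota(G)=\tau^*\mathcal Ext^1\big(G,\sO_S((j-3)h)\big),\qquad
\delta(G)=j\chi(G)+h_\epsilon\cdot c_1(G).
\]
A pure sheaf of class $v$ is semistable if and only if $\delta\le0$ on its subsheaves. The functor $\iota$ exchanges subsheaves and quotients, and $\delta\circ\iota=-\delta$ because $j-3=-2/j$. So $\iota$ is an involution of $M$. It sends a line bundle $L$ on $C$ to $\tau^*(L^{-1}(jh))$. It is symplectic, since both $\tau^*$ and duality are antisymplectic, cf.\ \cite{ASF15}. Let $W\to M/\iota$ be a $\Q$-factorial terminalization \cite[Corollary 1.4.3]{BCHM}. All deformations of $W$ are locally trivial \cite[Main Theorem]{Nam06}.

\begin{proposition}\label{prop:W}
The map $W\to M/\iota$ has a single exceptional divisor $E$, and there is an orthogonal decomposition
\[
H^2(W,\Q)=\lambda(v^\perp_\Q)\oplus\Q E .
\]
If $q$ is normalized to be the Mukai form on the first summand, then $q(E)=-8$.
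\end{proposition}

\begin{proof}
On Mukai vectors $\iota$ acts by $x\mapsto -x+(x,v_0)v_0$. By Grothendieck duality, $u(\iota T)\equiv-\iota(u(T))\equiv u(T)$ modulo $v_0$. So $\iota$ acts trivially on the algebraic part of $H^2(M,\Q)$. It also acts trivially on the transcendental part, because it is symplectic.

Since $M$ is terminal, the exceptional divisors correspond to the $18$-dimensional components of the fixed locus. Such a component is generically symplectic, and the fibres of $\pi$ are isotropic, so it dominates the hyperplane of invariant curves. A general invariant curve is a double cover of a plane cubic, branched at $18$ points. The fixed locus over it is a translate of the Prym variety, which is connected of dimension $9$, and on which $\Theta$ has type $(1,\dots,1,2)$. So there is exactly one such component $\Pi$, and $\int_\Pi\Theta^9\ell^9=2\cdot 9!$. The decomposition follows, as $M/\iota$ is $\Q$-factorial with rational singularities.

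Generically $M/\iota$ has an $A_1$-singularity along $\Pi$. Hence on $W$ we have
\[
\Theta^{10}\ell^{10}=\tfrac12\cdot10!,\qquad E^2\Theta^9\ell^9=-2\int_\Pi\Theta^9\ell^9=-4\cdot9! .
\]
Write the Fujiki relation as $\int_W\alpha^{20}=19!!\,c_W\,q(\alpha)^{10}$. Since $q(\ell)=0$ and $q(\Theta,\ell)=1$, these two numbers equal $10!\,c_W$ and $9!\,c_W\,q(E)$. Thus $c_W=\frac12$ and $q(E)=-8$.
\end{proof}

In particular $\dim\Def(W)=22$, and $W\to M/\iota$ is an isomorphism away from the image of $\Pi$.

The following stable sheaves will be used twice. Let $L$ be a line bundle of degree zero on a smooth curve of $|B|$ transverse to $s_1$, and consider the non-split extensions
\begin{equation}\label{eq:ext}
0\to L\to G\to\sO_{s_1}(-2)\to0 .
\end{equation}
For $\epsilon=0$ the function $\delta$ vanishes on both outer terms, and for $\epsilon>0$ it is negative on $L$. It follows that $G$ is $h_\epsilon$-stable.

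The stable sheaves of the form $\sO_C(s_1)$ form a section $\Sigma$ of $\pi$ over an open subset of $|3h|$. This section contains the line
\[
\Lambda=\{\sO_{C_\mu}(s_1)\}_{\mu\in\PP^1}.
\]
Indeed, for $\mu\neq\pm1$ the curve is integral, for $\mu=1$ we get an extension \eqref{eq:ext} with $L=\sO_B$, and for $\mu=-1$ we get its image under $\iota$. As $\Sigma$ is an open subset of $\PP^{10}$ containing a line, it carries no nonzero $2$-form and is Lagrangian.

We have $\iota(\sO_C(s_1))=\sO_{\tau C}(s_1)$. At the point $\theta=\sO_{C_0}(s_1)$ the involution therefore acts by $-1$ on $T_\theta\Sigma$. Being symplectic, it acts by $-1$ on all of $T_\theta M$. So the image $o\in W$ of $\theta$ has germ $\C^{20}/\pm1$. We write $z$ for the image in $W$ of $\sO_{C_1}(s_1)$, and identify the germs of $M$ and $W$ at these points.

The anchored curves below are analogues of the curves of Bryan and Leung \cite{BrL00} on an elliptic $K3$ surface, which consist of a section and covers of nodal fibres.

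\begin{proposition}\label{prop:anchored}
For each integer $m\geq0$ there is an anchored curve on $(W,o)$ satisfying Hypothesis \ref{hyp} with respect to $(\Sigma,z)$, whose class $\beta_m$ is given by
\[
E\cdot\beta_m=1,\qquad \lambda(y)\cdot\beta_m=\tfrac12(y,u_m),\qquad u_m=(1,s_1,-2m).
\]
\end{proposition}

\begin{proof}
The involution acts on $\Lambda$ by $\mu\mapsto-\mu$. Its fixed points are $\theta$ and a smooth point of $\Pi$. The quotient $\Lambda/\iota$ therefore lifts to an immersed rational curve in the smooth locus of $\widehat W$, which meets each of $F$ and $E$ transversally once. The resolution of $\sO_C(s_1)$ by $\sO_S(s_1-3h)\to\sO_S(s_1)$ gives $u(\Lambda)=(1,s_1,0)$.

The fibre of $\pi$ over $C_{\mu_0}$ is a compactified Jacobian. Let $\nu$ be the normalization map of the curve. The normalization of the fibre is a $\PP^1$-bundle over an abelian variety, and the fibre is recovered by gluing two disjoint sections transversally. A line of the ruling parametrizes the kernels of the surjections from $\nu_*L'$ onto the skyscraper sheaf at the node, for a fixed line bundle $L'$. So it has $u\equiv(0,0,-1)$ modulo $v$.

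Start with the line of the ruling through $\sO_{C_{\mu_0}}(s_1)$, and continue through the glued sections to form a chain of $m$ lines. The quotient map $M\to M/\iota$ is a local isomorphism along this chain. Attach the chain to $\Lambda/\iota$. This gives an unramified anchored curve $\varphi$ of class $\beta_m$. We determine its small deformations.

First, if $m>0$, the node joining the chain to $\Lambda/\iota$ persists. The lines of the rulings sweep out the preimage of the discriminant, so they are tangent to the kernel of $\sigma$ on this divisor. By Lemma \ref{lem:pencil} the curve $\Lambda$ is transverse to the divisor. Hence $\sigma$ pairs the two tangent directions at the node nontrivially. Suppose that a nearby map smooths the node to $\xi\eta=t\neq0$. In Darboux coordinates it reads $p_0+\sum_{k\geq1}(A_k\xi^k+B_k\eta^k)$. The integral of $\sigma$ over a small disc bounding the vanishing circle is then
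\[
\pm2\pi i\sum_{k\geq1}k\,t^k\sigma(A_k,B_k).
\]
This is nonzero for small $t$, since $\sigma(A_1,B_1)$ stays away from zero. On the other hand, the disc and the part of the curve beyond the circle form a cycle homologous to the original chain. The form $\sigma$ has period zero on that cycle and vanishes on the curve. This is a contradiction.

Next, a deformation of $\Lambda/\iota$ lifts to a deformation of $\Lambda$ in $M$ through $\theta$. The bundle $N_{\Sigma/M}|_\Lambda=\Omega_\Sigma|_\Lambda$ is negative, and $\Lambda$ is unobstructed in $\Sigma$. So this deformation is a line in $\Sigma$ through $\theta$.

Finally, the deformed chain has degree zero on $\ell$, so it lies over the unique point near $C_{\mu_0}$ at which the new line meets the discriminant. It is unramified, so each of its components is a line of the ruling. Consecutive components have distinct tangents, so they meet along the glued sections. The chain is thus determined by the line.

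The small deformations of $\varphi$ therefore correspond bijectively to the lines of $\Sigma$ through $\theta$ near $\Lambda$. Each point of $\Sigma$ near $z$ lies on exactly one of them, which proves Hypothesis \ref{hyp}.
\end{proof}

\section{Applications}

In this section we prove Theorems \ref{thm:leaf} and \ref{thm:main}. Put
\[
e_i=(0,s_i,-1),\qquad K=\Q e_1+\Q e_2,\qquad w=v-e_1=(0,B,1-n).
\]
We have $e_1+e_2=jv_0$, $(w,e_2)=0$ and $e_2^2=-2$. Hence $K^\perp\subset v^\perp_\Q$ and
\[
w^\perp_\Q=K^\perp\oplus\Q e_2 .
\]
The vector $w$ is primitive of square $2n-2$. So the moduli space $M(w)$ of $h_\epsilon$-stable sheaves is of $K3^{[n]}$ type. We identify $H^2(M(w),\Z)$ with $w^\perp$ as in \eqref{eq:degree}.

Let $M\to\overline M$ be the Stein factorization of the map to the moduli space $M_h(v)$ of $h$-semistable sheaves. Set $Y=\overline M/\iota$, and let $g\colon W\to Y$ be the induced map. The map $M\to\overline M$ is an isomorphism over the integral curves, whose complement in $|3h|$ has codimension at least two. Since $\pi$ is equidimensional, $E$ is the only exceptional divisor of $g$.

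The algebraic classes in $\lambda(K^\perp)$ are spanned by $\ell$ and $\Theta$, which come from determinant line bundles on $M_h(v)$ \cite[Theorem 8.1.5]{HL}. The transcendental classes also come from $Y$, which has rational singularities. So $\lambda(K^\perp)\subset H^2(Y,\Q)$.

The extensions \eqref{eq:ext} form a locally closed $\PP^{10-n}$-bundle $Z\subset M$ over an open subset of $M(w)$. Comparing supports shows that $Z$ is disjoint from $\iota(Z)$, so we may regard $Z$ as lying in $W\setminus E$. Let $P$ be the fibre of $Z$ through $z$, and put $p=g(P)$. An $h_\epsilon$-semistable sheaf whose Jordan--H\"older factors for $h$ are $L$ and $\sO_{s_1}(-2)$ is an extension \eqref{eq:ext}. Therefore $g^{-1}(p)=P$, and near $p$ the singular locus of $Y$ is $g(Z)$.

Let $R$ be the class of a line in $P$. Then $u(R)\equiv w$ modulo $v$, and $E\cdot R=0$. The classes of degree zero on $R$ thus form the space
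\[
V=\lambda(K^\perp)\oplus\Q E,
\]
of dimension $23$. By \cite[Theorem 1]{Nam06}, the contraction $g$ extends to maps $g_t\colon W_t\to Y_t$, and the induced map $\Def(W)\to\Def(Y)$ is finite and surjective. Theorem \ref{thm:leaf} is contained in the next statement.

\begin{proposition}\label{prop:leaf}
There are an IHS manifold $X$ birational to $M(w)$, a sign $\varepsilon=\pm1$, and an isomorphism $t\mapsto X_t$ from the Hodge locus $R^\perp\subset\Def(W)$ to $\Def(X)$, with the following properties.
\begin{enumerate}
\item The period of $X_t$ is $\rho(\sigma_t)$, where $\rho\colon V\to w^\perp_\Q$ is the isometry defined by $\rho(\lambda(y))=y$ and $\rho(E)=2\varepsilon e_2$.
\item There are morphisms $X_t\to Y_t$, bimeromorphic onto their images and compatible with the symplectic classes. Near $p$ their images are the singular loci of the $Y_t$.
\end{enumerate}
\end{proposition}

\begin{proof}
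Let $Y'\to Y$ be the projective birational morphism whose exceptional locus is the divisor $E$, with $-E$ a relatively ample $\Q$-Cartier divisor. It exists by \cite[Corollary 1.4.3]{BCHM}, see also \cite[Corollary 1.39]{Kol13}. It is crepant, so $Y'$ is primitive symplectic, and it is an isomorphism near $p$. A $\Q$-factorial terminalization of $Y'$ is isomorphic to $W$ in codimension one. Hence $V$ embeds isometrically in $H^2(Y',\Q)$.

Let $X$ be the normalization of the component of the singular locus of $Y'$ through $p$. It is birational to $M(w)$. It is a symplectic variety by \cite[Theorem 2.5]{Kal06}, being the normalization of a Poisson subvariety. Let $\widetilde X\to X$ be a $\Q$-factorial terminalization. Birational projective $\Q$-factorial terminal primitive symplectic varieties are locally trivial deformations of each other \cite[Theorem 6.16]{BL22}. So $\widetilde X$ is smooth of $K3^{[n]}$ type, and $H^2(\widetilde X,\Z)=w^\perp$.

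A locally trivial deformation of $Y'$ induces one of $X$. The restriction map
\[
\rho'\colon H^2(Y',\Q)\to H^2(X,\Q)
\]
is then a morphism of Hodge structures at every point of $\Def^{\rm lt}(Y')$, and it does not kill the symplectic class. Its kernel consists of classes which stay of type $(1,1)$ everywhere, so it is zero by local Torelli. We obtain injections
\[
V\subset H^2(Y',\Q)\hookrightarrow H^2(X,\Q)\hookrightarrow H^2(\widetilde X,\Q).
\]
Both ends have dimension $23$, so all these maps are isomorphisms. In particular an ample class of $\widetilde X$ comes from $X$, whence $X=\widetilde X$. By local Torelli, $\Def^{\rm lt}(Y')\to\Def(X)$ is an isomorphism. Since $\rho'$ carries an open subset of one period quadric into the other, it preserves $q$ up to a scalar.

We claim that $\rho'(\lambda(y))=y$ for $y\in K^\perp$. For algebraic $y$, pull back the determinant line bundle along the morphism $M(w)\to M_h(v)$ given by $L\mapsto L\oplus\sO_{s_1}(-2)$, and use that $X$ and $M(w)$ are isomorphic in codimension one. For transcendental $y$, the sequence \eqref{eq:ext} shows that the two classes agree on a Zariski open subset of $X$. Their difference is then both algebraic and transcendental, hence zero. So $\rho'$ is an isometry. The class $\rho'(E)$ is orthogonal to $K^\perp$, and has square $-8$ by Proposition \ref{prop:W}. It therefore equals $\pm2e_2$.

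It remains to compare the deformations of $Y'$ and $W$. As $Y$ has rational singularities, $Y'\to Y$ also extends to deformations \cite[11.4]{KM92}. Since $\Def(W)\to\Def(Y)$ is finite and surjective, we can choose an irreducible component $\Gamma$ of the germ
\[
\Def(W)\times_{\Def(Y)}\Def^{\rm lt}(Y')
\]
which surjects onto the second factor. Let $(t,t')\in\Gamma$. The symplectic forms of $W_t$ and $Y'_{t'}$ both come from $Y_t$. A relatively compact deformation retract of $Y^{\rm reg}$ persists in $Y_t$, and both contractions are isomorphisms over it. So, after scaling, $\sigma_t$ and $\sigma_{t'}$ have the same image in $H^2(Y^{\rm reg},\C)$.

The kernel of $H^2(W,\C)\to H^2(Y^{\rm reg},\C)$ is $\C E$, because $W$ is $\Q$-factorial and $E$ is the only exceptional divisor of $g$. Hence
\[
\sigma_t=\kappa+xE,\qquad \sigma_{t'}=\kappa+x'E,\qquad\text{with }\kappa\in\lambda(K^\perp)_\C .
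\]
Both classes are isotropic, so $x=\pm x'$, and one sign holds on all of $\Gamma$ by irreducibility. By local Torelli, $\Gamma$ is the graph of an isomorphism $R^\perp\cong\Def^{\rm lt}(Y')$. This proves (1). The maps in (2) are the compositions $X_t\to Y'_{t'}\to Y_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We regenerate $\Sigma$ in the class $\beta_m$ and intersect the result with the deformation of $Z$. The Hodge locus
\[
\Delta=\beta_m^\perp\cap R^\perp\subset\Def(W)
\]
has dimension $20$, and we first identify it inside $\Def(X)$.

The orthogonal projection of $u_m$ to $K^\perp$ is
\[
\bar u_m=u_m-e_1-\tfrac1j v_0,\qquad\text{with }\ \bar u_m^2=4m-2-\tfrac2{j^2}.
\]
Put $H_m=2\bar u_m-\varepsilon e_2\in w^\perp$. For $y\in K^\perp_\C$ and $x\in\C$, Proposition \ref{prop:anchored} gives
\[
\big(\rho(\lambda(y)+xE),H_m\big)=2(y,u_m)+4x=4\,(\lambda(y)+xE)\cdot\beta_m .
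\]
So $\Delta$ is the Hodge locus of $H_m$ in $\Def(X)$. Moreover
\begin{equation}\label{eq:square}
q(H_m)=\begin{cases}16m-18&\text{if }n=6,\\ 16m-12&\text{if }n=3.\end{cases}
\end{equation}
We have $w=2e_1+3e_2$ if $n=6$, and $w=v_0+e_2$ if $n=3$. In both cases $H_m\equiv w$ modulo $2$ in the Mukai lattice. Thus $H_m$ is not divisible by $2$ and pairs evenly with $w^\perp$. Since $(H_m,e_2)=2\varepsilon$, it is primitive of divisibility two. We choose $m$ so that $q(H_m)$ is the degree given in the theorem. For $t\in\Delta$ both $X_t$ and $W_t$ then carry a rational $(1,1)$-class of positive square, and are projective by \cite[Theorem 1.2]{BL22}.

Next we deform $Z$. The restriction of $\sigma$ to the projective bundle $Z$ comes from its base, and the codimension of $Z$ equals the dimension of its fibres. So $Z$ is coisotropic, and there is an exact sequence
\[
0\to\sO_P^{\oplus2n}\to N_{P/W}\to\Omega_P\to0 .
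\]
Hence $h^0(N_{P/W})=2n$ and $h^1(N_{P/W})=1$. The deformations of $P$ in $W$ are therefore the fibres of $Z$, and each component of the relative Douady space through $P$ has dimension at least $2n-1+22$. The deformations of $P$ sweep out a germ $(\sZ,z)\subset\sW$. It lies over $R^\perp$, has central fibre $Z$, and its components have dimension at least
\[
(2n+21)+(10-n)=31+n .
\]
Each nearby deformation of $P$ maps into a Stein neighbourhood of $p$, so it is contracted by $g_t$. As $g_t$ is crepant, the image is a singular point of $Y_t$.

Let $\sL$ be the germ given by the Regeneration principle \ref{regprin} and Proposition \ref{prop:anchored}. Its components have dimension at least $31$. The total space $\sW$ is smooth of dimension $42$ at $z$. An irreducible component $\mathcal I$ of $\sL\cap\sZ$ at $z$ therefore satisfies
\[
\dim\mathcal I\geq31+(31+n)-42=n+20 ,
\]
and it lies over $\Delta$. Near $z$ the central fibre of $\sL\cap\sZ$ is
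\[
\Sigma\cap Z=\{\sO_C(s_1):C\in s_1+|B|\}.
\]
This has dimension $n$ and meets $P$ only at $z$. Since $\Delta$ is smooth of dimension $20$, the map $\mathcal I\to\Delta$ is open near $z$, with fibres $I_t$ of dimension $n$. Furthermore $g_t$ has finite fibres on $I_t$, because $z$ is isolated in the fibre of $\mathcal I$ over $p$.

Fix $t\in\Delta$ near the origin. The $n$-dimensional set $g_t(I_t)$ lies in the singular locus of $Y_t$, hence in the image of $X_t$ by Proposition \ref{prop:leaf}. It also lies in $g_t(A_t)$, where $A_t$ is given by the Regeneration principle. So the preimage of $g_t(A_t)$ in $X_t$ has an irreducible component $N$ of dimension at least $n$. Choose a smooth projective variety which maps to $N\times_{Y_t}A_t$ and dominates $N$. The symplectic form pulls back to zero on it, so $N$ is isotropic. Thus $N$ is a Lagrangian subvariety of $X_t$.

For very general $t\in\Delta$ one of $\pm H_m$ is ample. The moduli space of polarized manifolds of $K3^{[n]}$ type of divisibility two and given degree is irreducible, see \cite{Apo14,Son21}. Consider the relative Chow variety of effective $n$-cycles for an irreducible algebraic family containing all of these manifolds. It has countably many irreducible components, each proper over the base. An effective $n$-cycle $N$ has Lagrangian support if and only if
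\[
\int_N\sigma\wedge\bar\sigma\wedge H^{n-2}=0 ,
\]
and this holds if and only if $[N]\cup\sigma=0$, which is a Zariski closed condition on each component. The members containing a Lagrangian subvariety thus form a countable union of Zariski closed subsets. We have shown that this union contains an open subset for the classical topology. It is therefore the whole base.
\end{proof}

\begin{remark}
The case $m=0$ gives a check on the numerics. There the anchored curves are images of lines of $\Sigma$, and $\Sigma\cap Z$ maps onto an open subset of the section $\{\sO_{B'}:B'\in|B|\}\cong\PP^n$ of $M(w)$. Formula \eqref{eq:square} gives $q(H_0/2)=-(n+3)/2$. This is the square predicted by Hassett and Tschinkel \cite{HT10} for a line in a Lagrangian projective space.
\end{remark}

\begin{thebibliography}{BCHM10}

\bibitem[Apo14]{Apo14} A. Apostolov, \emph{Moduli spaces of polarized irreducible symplectic manifolds are not necessarily connected}, Ann. Inst. Fourier 64 (2014), 189--202.

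\bibitem[ASF15]{ASF15} E. Arbarello, G. Sacc\`a, A. Ferretti, \emph{Relative Prym varieties associated to the double cover of an Enriques surface}, J. Differential Geom. 100 (2015).

\bibitem[BL22]{BL22} B. Bakker, C. Lehn, \emph{The global moduli theory of symplectic varieties}, J. Reine Angew. Math. 790 (2022).

\bibitem[BCHM10]{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[BrL00]{BrL00} J. Bryan, N. C. Leung, \emph{The enumerative geometry of $K3$ surfaces and modular forms}, J. Amer. Math. Soc. 13 (2000).

\bibitem[Car26]{Car26} R. Carini, \emph{Irreducible symplectic varieties via K3--del Pezzo double covers}, arXiv:2606.18357.

\bibitem[CMP19]{CMP19} F. Charles, G. Mongardi, G. Pacienza, \emph{Families of rational curves on holomorphic symplectic varieties and applications to zero-cycles}, arXiv:1907.10970.

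\bibitem[CGL22]{CGL} X. Chen, F. Gounelas, C. Liedtke, \emph{Curves on K3 surfaces}, Duke Math. J. 171 (2022).

\bibitem[FGLZ25]{FGLZ} S. Feyzbakhsh, H. Guo, Z. Liu, S. Zhang, \emph{Double EPW cubes from twisted cubics on Gushel--Mukai fourfolds}, arXiv:2501.12964.

\bibitem[FMOS22]{FMOS} L. Flapan, E. Macr\`i, K. O'Grady, G. Sacc\`a, \emph{The geometry of antisymplectic involutions, I}, Math. Z. 300 (2022).

\bibitem[GLZ22]{GLZ} H. Guo, Z. Liu, S. Zhang, \emph{A moduli theoretic approach to Lagrangian subvarieties of hyperk\"ahler varieties: Examples}, arXiv:2203.13091.

\bibitem[HT10]{HT10} B. Hassett, Y. Tschinkel, \emph{Intersection numbers of extremal rays on holomorphic symplectic varieties}, Asian J. Math. 14 (2010).

\bibitem[HL10]{HL} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[Kal06]{Kal06} D. Kaledin, \emph{Symplectic singularities from the Poisson point of view}, J. Reine Angew. Math. 600 (2006).

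\bibitem[KLS06]{KLS06} D. Kaledin, M. Lehn, C. Sorger, \emph{Singular symplectic moduli spaces}, Invent. Math. 164 (2006).

\bibitem[Kol96]{Kol96} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Kol13]{Kol13} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge University Press, 2013.

\bibitem[KM92]{KM92} J. Koll\'ar, S. Mori, \emph{Classification of three-dimensional flips}, J. Amer. Math. Soc. 5 (1992).

\bibitem[Lin15]{Lin20} H.-Y. Lin, \emph{Lagrangian constant cycle subvarieties in Lagrangian fibrations}, arXiv:1510.01437.

\bibitem[MT07]{MT07} D. Markushevich, A. Tikhomirov, \emph{New symplectic V-manifolds of dimension four via the relative compactified Prymian}, Internat. J. Math. 18 (2007).

\bibitem[MP23]{MP23} G. Mongardi, G. Pacienza, \emph{Regenerations and applications}, arXiv:2310.18248.

\bibitem[Nam06]{Nam06} Y. Namikawa, \emph{On deformations of $\Q$-factorial symplectic varieties}, J. Reine Angew. Math. 599 (2006).

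\bibitem[PR23]{PR23} A. Perego, A. Rapagnetta, \emph{Irreducible symplectic varieties from moduli spaces of sheaves on K3 and Abelian surfaces}, Algebr. Geom. 10 (2023).

\bibitem[PR24]{PR24} A. Perego, A. Rapagnetta, \emph{The second integral cohomology of moduli spaces of sheaves on K3 and Abelian surfaces}, Adv. Math. 440 (2024).

\bibitem[Sac23]{Sac23} G. Sacc\`a, \emph{Birational geometry of the intermediate Jacobian fibration of a cubic fourfold}, with an appendix by C. Voisin, Geom. Topol. 27 (2023).

\bibitem[Sch20]{Sch20} M. Schwald, \emph{Fujiki relations and fibrations of irreducible symplectic varieties}, \'Epijournal G\'eom. Alg\'ebrique 4 (2020).

\bibitem[Son21]{Son21} J. Song, \emph{On the image of the period map for polarized hyperk\"ahler manifolds}, arXiv:2101.04791.

\bibitem[Voi16]{Vo16} C. Voisin, \emph{Remarks and questions on coisotropic subvarieties and 0-cycles of hyper-K\"ahler varieties}, in: K3 surfaces and their moduli, Progr. Math. 315, Birkh\"auser, 2016.

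\end{thebibliography}

\end{document}
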